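\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\N{\mathbb{N}}
\newcommand\kk{\Bbbk}
\newcommand\one{\mathbf{1}}
\newcommand\go{\mathsf{V}}
\newcommand\bA{\mathbf{A}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cP{\mathcal{P}}
\newcommand\cT{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\id}{id}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{eg}[theo]{Example}
\numberwithin{equation}{section}
\setenumerate[1]{label=(\alph*)}

\begin{document}

\title{Finite presentations of Knop's interpolation categories}
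\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To an exact Malcev category with finite subobject lattices, Knop attached a family of linear monoidal categories that generalize the partition category. We prove that, whenever the parameters are invertible, the monoidal subcategory generated by any one object is finitely presented. In particular, every finite group, ring or loop gives rise to a finitely presented interpolation category. Along the way we show that each of these categories comes from a finite algebra, and that the implications between primitive positive formulas that hold in this algebra follow from finitely many of them. Finally, we show that neither the Malcev condition nor the invertibility of the parameters can be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An \emph{interpolation category} is a linear monoidal category, depending on parameters, that records the intertwiners of a whole sequence of groups at once. The basic example is the partition category, whose additive Karoubi envelope is Deligne's category $\underline{\mathrm{Rep}}(S_d)$ \cite{Del07}. A very general source of examples was found by Knop \cite{Kno07}. He starts from a regular category $\cA$ and a degree function $\delta$, and builds a category $\cT^0(\cA,\delta)$ whose morphisms are linear combinations of relations in $\cA$. When $\cA$ is exact and Malcev with finite subobject lattices, and $\delta$ is nonsingular, the additive Karoubi envelope $\cT(\cA,\delta)$ is semisimple in characteristic zero. One may take for $\cA$ the category of finite groups, finite rings, or finite modules over a ring.

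Knop's definition supplies a basis of every morphism space. It does not supply a presentation by finitely many generators and relations, which is what one needs in order to construct functors out of the category. Nyobe Likeng and Savage \cite{NS21} drew attention to this gap and closed it for wreath products. They identified the relevant category of Knop with their \emph{group partition category}, for which they found a short presentation. Finite presentations are also known for the partition category itself \cite{Com20} and for the category attached to vector spaces over a finite field \cite{BSZ17,EH25}. In each of these cases relations have an evident normal form, namely a labelled partition or a matrix in echelon form. Nothing so simple describes the subgroups of $G^n$ for a general finite group $G$, and as far as we know no finite presentation was available in that case. Recent work on Knop's categories \cite{FHH26,FLP26,FM26} has been directed at their abelian envelopes.

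The purpose of this paper is to solve the presentation problem for all of Knop's Malcev categories with invertible parameters. We prove (Theorem~\ref{main}) that, for \emph{every} such $\cA$, every object $x$ of $\cA$, every commutative ground ring, and every degree function with invertible values, the full monoidal subcategory of $\cT^0(\cA,\delta)$ generated by $x$ is finitely presented. The generators are a special commutative Frobenius structure and the relations on $x$ of bounded arity. The defining relations are identities between diagrams of bounded size. Both bounds are independent of $\delta$ and of the ground ring. It follows that $\cT(\cA,\delta)$ has a universal property involving a finite amount of data whenever $\cA$ is generated by one object (Corollary~\ref{universal}).

Two further results are obtained on the way. The first is that the relations on $x$ are the subalgebras of the powers of a finite algebra $A$ with a Malcev term (Proposition~\ref{realize}). The second is a finite basis theorem: all implications between primitive positive formulas that hold in $A$ follow from finitely many of them (Corollary~\ref{basis}). The corresponding statement for identities is true for finite groups \cite{OP64}, but already fails for a finite group with one distinguished element \cite{Bry82}.

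Finite presentability is not a formal consequence of Knop's construction. If $G$ is a finite group with a nonabelian Sylow subgroup and all parameters are zero, the category is not even finitely generated (Proposition~\ref{zero}). The same can happen, with all parameters equal to one, if the Malcev condition is omitted (Remark~\ref{post}). Our theorem has two limitations. It gives no numerical bound on the size of the presentation, and it says nothing at non-invertible parameters, where the explicit presentations of \cite{Com20,EH25,NS21} remain valid.

The closest earlier result is the theorem of Aichinger, Mayr and McKenzie \cite{AMM14} that a finite Malcev algebra is finitely related. In view of Proposition~\ref{realize}, it says that our categories are finitely \emph{generated}. Lemmas~\ref{higman} and~\ref{forks} below are relative versions of their argument, which combines Higman's lemma with the forks used in \cite{BD06}. The idea of extracting finitely many axioms from a well-quasi-ordered enumeration goes back to Ahlbrandt and Ziegler \cite{AZ86}, and was developed by Cherlin and Hrushovski \cite{CH03}. Those works concern first-order theories modulo axioms of infinity, and we do not use their results. A presentation requires equalities between diagrams, in which each existential quantifier is a weighted sum. We obtain these by combining the enumeration with minimal projective covers.

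The paper is arranged as follows. Section~\ref{sec:Knop} recalls Knop's construction, and Section~\ref{sec:algebras} reduces it to finite algebras. The presentation is stated in Section~\ref{sec:present}. Its proof occupies Sections~\ref{sec:extend}, \ref{sec:models} and~\ref{sec:normal}. In Section~\ref{sec:sharp} we examine the hypotheses.

\section{Knop's categories}\label{sec:Knop}

Fix a commutative ring $\kk$. Throughout, $\cA$ is an essentially small category with the following properties.
\begin{enumerate}
\item Adjoining a strict initial object $\varnothing$ to $\cA$ yields an exact category in the sense of Barr.
\item Every relation $R$ is \emph{difunctional}: if $(u,a),(v,a),(v,b)\in R$, then $(u,b)\in R$.
\item Every object has finitely many subobjects, and the terminal object has no proper subobject.
\end{enumerate}
In the terminology of \cite{Kno07}, the category $\cA$ is regular, exact, Malcev and subobject finite. Subobjects are always understood to lie in $\cA$, so $\varnothing$ is not one. Regular epimorphisms are called \emph{surjections}.

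By (c), every object surjects onto the terminal object, so finite products exist in $\cA$ and their projections are surjective. Morphism sets are finite, since a morphism is determined by its graph. We reason with elements, as permitted by Barr's embedding theorem \cite{Bar71}. We also use Goursat's lemma \cite{CKP93}: a subobject of $B\times C$ that surjects onto both factors has the form $B\times_QC$ for surjections $B\to Q\leftarrow C$.

A \emph{degree function} assigns a scalar $\delta(e)\in\kk$ to each surjection $e$. It is required to equal $1$ on isomorphisms, to be multiplicative under composition, and to be invariant under pullback. We call $\delta$ \emph{invertible} if all its values are units.

The category $\cT^0(\cA,\delta)$ has an object $[B]$ for each object $B$ of $\cA$. The morphisms $[B]\to[C]$ form the free $\kk$-module on symbols $\langle R\rangle$, where $R$ runs over the subobjects of $B\times C$. For $S\subseteq C\times D$ one sets
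\begin{equation}\label{compose}
\langle S\rangle\circ\langle R\rangle=\delta(R\times_CS\to S\circ R)\,\langle S\circ R\rangle,
\end{equation}
where $S\circ R$ is the image of $R\times_CS$ in $B\times D$. The composite is zero if $R\times_CS=\varnothing$. The tensor product is induced by the product of $\cA$. We write $\cT(\cA,\delta)$ for the additive Karoubi envelope.

Fix an object $x$ of $\cA$. Let $\cT_x(\delta)$ be the strict monoidal category with objects $n\in\N$ and $\Hom(m,n)=\Hom([x^m],[x^n])$.

\begin{eg}
\begin{enumerate}
\item Let $G$ be a finite group, let $\cA$ be the opposite of the category of finite free $G$-sets, and let $x=G$. A surjection in $\cA$ is an inclusion of $G$-sets, and we give it degree $d^k$ if it misses $k$ orbits. Then $\cT_x(\delta)$ is the group partition category with parameter $d$; see \cite[\S9]{NS21}.
\item A \emph{Malcev term} is a ternary term $m$ satisfying $m(a,b,b)=a=m(b,b,a)$. We may take for $\cA$ the finite nonempty algebras in any variety with such a term, such as groups, rings, modules, Lie rings or loops. For groups, any choice of scalars $t_S$, indexed by the finite simple groups, gives a degree function $\delta(e)=\prod_S t_S$. The product runs over the composition factors of $\ker e$, with multiplicity.
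\end{enumerate}
\end{eg}

\section{Finite algebras}\label{sec:algebras}

In this section we replace $x$ by a finite algebra. Let $\cB$ be the class of subobjects of powers of $x$.

\begin{lem}\label{cover}
Every $Z\in\cB$ is a quotient of an object $P\in\cB$ such that $\Hom(P,-)$ takes surjections between objects of $\cB$ to surjections.
\end{lem}

\begin{proof}
Call a surjection $\pi\colon P\to Z$, with $P\in\cB$, \emph{minimal} if no proper subobject of $P$ surjects onto $Z$. For an object $C$, let $\nu(C)$ be the number of subobjects of $C\times C$. This number decreases strictly on passing to a proper subobject or a proper quotient.

We show by induction on $\nu(C)$ that $|\Hom(P,C)|$ is bounded as $\pi$ ranges over the minimal surjections. It suffices to count surjections $P\to C$, and we may assume that $C$ is not terminal. Let $C\to C'$ be the quotient by an equivalence relation that is minimal among those different from the diagonal. By induction, it suffices to bound the number of surjections $\varphi'\colon P\to C$ that induce the same map to $C'$ as a given surjection $\varphi$.

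Let $B\subseteq Z\times C$ be the image of $(\pi,\varphi)$, and let $B'\subseteq B\times_{C'}C$ be the image of $(\pi,\varphi,\varphi')$. By Goursat's lemma and the choice of $C'$, either $B'$ is the graph of a morphism $B\to C$, or $B'=B\times_{C'}C$. In the second case, the equalizer of $\varphi$ and $\varphi'$ is a proper subobject of $P$ that surjects onto $B$, and hence onto $Z$. This is impossible, so $\varphi'$ factors through $B$. There are finitely many possibilities for $B$, each with finitely many morphisms to $C$. This completes the induction.

Since $P$ embeds in $x^{\Hom(P,x)}$, only finitely many $P$ occur, up to isomorphism. Choose a minimal surjection $P\to Z$ with $\nu(P)$ as large as possible. Suppose $B\to P$ is a surjection with $B\in\cB$, and let $B_0\subseteq B$ be minimal among the subobjects that surject onto $P$. Then $B_0\to Z$ is minimal, so $B_0\to P$ is an isomorphism. Thus $B\to P$ splits. Applying this to pullbacks proves the lemma.
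\end{proof}

\begin{prop}\label{realize}
There is a finite algebra $A$ with a Malcev term such that, for all $n\in\N$, the subobjects of $x^n$ are in bijection with the nonempty subalgebras of $A^n$. These bijections respect diagonals, products, permutations and projections of coordinates, and intersections, including empty ones.
\end{prop}

\begin{proof}
Apply Lemma~\ref{cover} to the product $Z$ of all subobjects of $x^2$. Put $H=\Hom(P,-)$ and $A=H(x)$. The functor $H$ preserves finite limits, the object $\varnothing$, and surjections between objects of $\cB$. Hence $R\mapsto H(R)$ respects all the listed operations. Moreover $H(R)$ is nonempty, since $R$ surjects onto $x^0$.

For injectivity, it suffices to show that $H(R')\ne H(R)$ when $R'\subsetneq R\subseteq x^n$. Projecting onto an initial segment of the coordinates, we may assume that $R$ and $R'$ have the same image in $x^{n-1}$. Consider the subobjects
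\[
E'=\{(a',a):\exists u\ (u,a')\in R',\ (u,a)\in R'\},\qquad
E=\{(a',a):\exists u\ (u,a')\in R',\ (u,a)\in R\}
\]
of $x^2$. If $H(R')=H(R)$, then $H(E')=H(E)$. Since $P$ surjects onto $E$, this gives $E'=E$. Now let $(u,a)\in R$, and choose $a'$ with $(u,a')\in R'$. There is then a $v$ with $(v,a'),(v,a)\in R'$, and difunctionality gives $(u,a)\in R'$. So $R=R'$, a contradiction.

Equip $A$ with all operations of positive arity that preserve every $H(R)$. By the Galois correspondence between operations and relations on a finite set \cite{Gei68}, the nonempty subalgebras of powers of $A$ are the nonempty relations obtainable from the $H(R)$ by the listed operations. These are just the $H(R)$, and so they are all difunctional.

Finally, let $F\subseteq A^{A^2}$ be the algebra of binary term operations, with generators $\xi,\eta$. The subalgebra of $F\times F$ generated by $(\xi,\eta)$, $(\eta,\eta)$ and $(\eta,\xi)$ is difunctional, so it contains $(\xi,\xi)$. A term that witnesses this is a Malcev term.
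\end{proof}

From now on we identify subobjects of $x^n$ with nonempty subalgebras of $A^n$, and we fix a Malcev term $m$. All algebras are finite members of the variety generated by $A$.

For a finite nonempty set $J$, elements of $A^J$ are called \emph{words}, and elements of $J$ are called \emph{positions}. The \emph{columns} of a tuple of words $(c_1,\dotsc,c_n)$ are the tuples $(c_1(j),\dotsc,c_n(j))$, $j\in J$. Let $F_J$ be the algebra of term operations $A^J\to A$. It is free on the coordinate projections $\xi_j$, so $\Hom(F_J,A)=A^J$. The set $\{(p(c_1),\dotsc,p(c_n)):p\in F_J\}$ is the subalgebra generated by the columns.

An algebra is \emph{projective} if it is a retract of some $F_J$. Homomorphisms out of a projective algebra lift along surjections.

\begin{lem}\label{detect}
Let $P$ be a projective algebra.
\begin{enumerate}
\item If $S\subsetneq P$ is a nonempty subalgebra, then there are homomorphisms $w,w'\colon P\to A$ and a subalgebra $E\subseteq A^2$ that contains $(w',w)(S)$ but not $(w',w)(P)$.
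\item If a subalgebra $T\subseteq P\times A$ projects onto $P$, then
\[
T=\{(p,a):(w(p),a)\in\theta\}
\]
for a homomorphism $w\colon P\to A$ and a congruence $\theta$ of a subalgebra $A'\supseteq w(P)$. Moreover, every $\theta$-class meets $w(P)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Embed $P$ in some $A^N$. Let $i$ be least such that $S$ and $P$ have different projections onto the first $i$ coordinates. By projectivity, there is a homomorphism $\sigma\colon P\to S$ that preserves the first $i-1$ coordinates. Put $w(p)=p_i$ and $w'(p)=\sigma(p)_i$. Let $E$ be the set of pairs $(s'_i,s_i)$, where $s,s'\in S$ agree in the first $i-1$ coordinates. Then $E$ contains $(w',w)(S)$. If $(w'(p),w(p))=(s_i',s_i)$ for such $s,s'$, then $m(\sigma(p),s',s)$ is an element of $S$ that agrees with $p$ in the first $i$ coordinates. This cannot happen for every $p\in P$.

(b) Let $A'$ be the image of $T$ in $A$, and let $\theta$ be the set of pairs $(a,a')$ such that $(p,a),(p,a')\in T$ for some $p$. By difunctionality, $\theta$ is a congruence of $A'$. Choose a section $p\mapsto(p,w(p))$ of $T\to P$. The description of $T$ follows from difunctionality, and the last assertion follows from that description.
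\end{proof}

\section{Presentation}\label{sec:present}

Fix an integer $r\ge2$. A \emph{basic relation} is a nonempty subalgebra $\rho\subseteq A^n$ with $1\le n\le r$. Equality is a basic relation.

A \emph{system} is a set $X$ of variables together with a set of \emph{constraints} $\rho(v_1,\dotsc,v_n)$, where $\rho$ is basic and $v_i\in X$. A finite system is called an \emph{instance}. A \emph{homomorphism} of systems is a map of variables that takes constraints to constraints. A \emph{solution} of $X$ is a map $X\to A$ that satisfies all the constraints. The solutions of an instance form a subalgebra $\Sol(X)\subseteq A^X$, possibly empty. We write $X+\rho(\bar v)$ for $X$ with one constraint added.

For an algebra $P$, let $P^*$ be the instance whose variables are the homomorphisms $P\to A$, and whose constraints are all $\rho(c_1,\dotsc,c_n)$ with $(c_1,\dotsc,c_n)(P)\subseteq\rho$. Each element of $P$ gives a solution of $P^*$, and a homomorphism $\sigma\colon P\to Q$ induces $\sigma^*\colon Q^*\to P^*$. We put $\bA^J=F_J^*$. Its variables are the words, and $\rho(\bar c)$ is a constraint exactly when all columns of $\bar c$ lie in $\rho$. When $J$ is a singleton we write $\bA$.

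Let $\cD$ be the strict $\kk$-linear monoidal category generated by an object $\go$ and by morphisms
\begin{gather*}
\text{merge}\colon\go^{\otimes2}\to\go,\qquad
\text{split}\colon\go\to\go^{\otimes2},\qquad
\text{crossing}\colon\go^{\otimes2}\to\go^{\otimes2},\\
\text{unit}\colon\one\to\go,\qquad
\text{counit}\colon\go\to\one,\qquad
\rho\colon\one\to\go^{\otimes n}\quad(\rho\subseteq A^n\text{ basic}),
\end{gather*}
subject to the following finite list of relations.
\begin{enumerate}[label=(P\arabic*)]
\item The crossing is a symmetry, natural with respect to the generators. The merge, split, unit and counit make $\go$ a special commutative Frobenius object.
\item Merging the outputs of two copies of $\rho$ in corresponding pairs gives $\rho$.
\end{enumerate}

A \emph{diagram} from $k$ to $l$ is an instance $X$ together with a \emph{boundary} $\partial$, which is a $(k+l)$-tuple of variables. It determines a morphism $\Gamma(X,\partial)\colon\go^{\otimes k}\to\go^{\otimes l}$ of $\cD$. To draw it, take a box $\rho$ for each constraint, and for each variable join all its occurrences by one connected tree of merges, splits, units and counits. By the standard description of free categories on a special commutative Frobenius object \cite{BGKSZ22}, together with (P2), this morphism is well defined and every string diagram of $\cD$ has this form. Composition corresponds to gluing along boundaries, and tensor product to disjoint union.

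Write $R(X,\partial)$ for the image of $\Sol(X)$ in $A^{k+l}$.

\begin{lem}\label{evaluate}
There is a full $\kk$-linear monoidal functor $\cD\to\cT_x(\delta)$ given by
\[
\Gamma(X,\partial)\mapsto\delta\big(\Sol(X)\to R(X,\partial)\big)\,\langle R(X,\partial)\rangle,
\]
provided that $\delta$ is invertible and each subalgebra of each $A^n$ is of the form $R(X,\partial)$. The functor exists without these two assumptions. The right-hand side is read as zero when $X$ has no solution.
\end{lem}

\begin{proof}
Suppose $X$ and $X'$ are glued along a common boundary of length $l$, and put $R=R(X,\partial)$ and $R'=R(X',\partial')$. The solutions of the glued diagram form $\Sol(X)\times_{A^l}\Sol(X')$. The map from this algebra to $R\times_{A^l}R'$ is a composite of pullbacks of $\Sol(X)\to R$ and $\Sol(X')\to R'$. So the formula is compatible with \eqref{compose}. The same argument applies to tensor products. The two sides of each relation in (P1) and (P2) have the same solutions, so the functor exists. Fullness under the stated assumptions is immediate.
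\end{proof}

Now fix a second integer $K$. An instance is \emph{small} if it has at most $K$ variables. A \emph{rule} is a homomorphism $j\colon U\to U'$ of small instances such that $\Sol(U)\ne\varnothing$ and $\Sol(U')\to\Sol(U)$ is surjective. Up to isomorphism, there are finitely many small instances and finitely many rules. For each small $U$, let $\partial_U$ be a tuple listing its variables.

\begin{defin}\label{presented}
Let $\cP_{r,K}(\delta)$ be the quotient of $\cD$ by the following relations.
\begin{enumerate}[label=(P\arabic*),start=3]
\item $\Gamma(U,\partial_U)=0$ for each small instance $U$ with no solution.
\item $\Gamma(U',j\partial_U)=\delta\big(\Sol(U')\to\Sol(U)\big)\,\Gamma(U,\partial_U)$ for each rule $j\colon U\to U'$.
\end{enumerate}
\end{defin}

This is a finitely presented $\kk$-linear monoidal category. The functor of Lemma~\ref{evaluate} respects (P3) and (P4), so it induces a functor $\Phi\colon\cP_{r,K}(\delta)\to\cT_x(\delta)$.

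\begin{theo}\label{main}
There are integers $r$ and $K$, depending only on $\cA$ and $x$, such that
\[
\Phi\colon\cP_{r,K}(\delta)\to\cT_x(\delta)
\]
is an isomorphism for every commutative ring $\kk$ and every invertible degree function $\delta$.
\end{theo}

\begin{cor}\label{universal}
Suppose that $\delta$ is invertible and that every object of $\cA$ is a quotient of a subobject of a power of $x$. Let $\cC$ be an additive Karoubian $\kk$-linear symmetric monoidal category. Then $\kk$-linear symmetric monoidal functors $\cT(\cA,\delta)\to\cC$ are classified by special commutative Frobenius objects $\go$ of $\cC$, equipped with finitely many morphisms $\rho\colon\one\to\go^{\otimes n}$ that satisfy the finitely many equations \textup{(P2)--(P4)}.
\end{cor}

\begin{proof}
If $B\subseteq C$, the graph of the inclusion and its transpose exhibit $[B]$ as a retract of $[C]$. If $e\colon B\to C$ is a surjection, the graph of $e$ composed with its transpose is $\delta(e)\id_{[C]}$, so $[C]$ is a retract of $[B]$. Hence $\cT(\cA,\delta)$ is the additive Karoubi envelope of $\cT_x(\delta)$, and Theorem~\ref{main} applies.
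\end{proof}

The proof of Theorem~\ref{main} takes up the next three sections, in which $\delta$ is invertible. For morphisms of $\cP_{r,K}(\delta)$, we write $f\doteq g$ when $f$ and $g$ differ by a unit of $\kk$.

Given a rule $U\to U'$ and a homomorphism $U\to X$, the map from $X$ to the pushout $X\sqcup_UU'$ is called a \emph{move}. A finite composite of moves is called \emph{cellular}. Pushouts of cellular maps are cellular, and solutions extend along cellular maps.

\begin{lem}\label{moves}
If $f\colon X\to X'$ is cellular, then $\Gamma(X',f\partial)\doteq\Gamma(X,\partial)$. If a small instance with no solution maps to $X$, then $\Gamma(X,\partial)=0$.
\end{lem}

\begin{proof}
Let $U\to X$ be a homomorphism. By (P2), gluing $(U,\partial_U)$ onto $X$ along this homomorphism does not change $\Gamma(X,\partial)$. Gluing on $(U',j\partial_U)$ instead produces the pushout. Now apply (P3) or (P4).
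\end{proof}

\section{Extending powers}\label{sec:extend}

In this section we show that a power $\bA^I$, with one more variable attached, can be completed to a larger power by rules whose size does not depend on $I$.

An \emph{extension datum} consists of a finite nonempty set $I$, a word $w\in A^I$, and a congruence $\theta$ of a subalgebra $A'$ containing the letters of $w$. We require that every $\theta$-class meet the subalgebra generated by these letters. Let $Y$ be the instance obtained from $\bA^I$ by adding a variable $b$ and the constraint $\theta(w,b)$. Put
\[
T=\{(p,a)\in F_I\times A':(p(w),a)\in\theta\}.
\]

Let $\Sigma$ be the set of letters of $w$. Choose one position carrying each letter, and thereby regard $\Sigma$ as a subset of $I$. For each $a\in A'$, choose $t_a\in F_\Sigma\subseteq F_I$ with $(t_a(w),a)\in\theta$. We do this so that $t_a$ depends only on $\Sigma$, $\theta$ and the $\theta$-class of $a$. Put $J=I\sqcup A'$, and define a homomorphism
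\[
\kappa\colon F_J\to T,\qquad \xi_i\mapsto(\xi_i,w(i))\quad(i\in I),\qquad \xi_a\mapsto(t_a,a)\quad(a\in A').
\]
It is surjective. Indeed, its image contains $(p,p(w))$ for all $p\in F_I$, and for $(p,a)\in T$ we have $t_{p(w)}=t_a$, so that
\[
(p,a)=m\big((p,p(w)),\,(t_a,p(w)),\,(t_a,a)\big).
\]
Dually, we have a homomorphism
\[
\iota\colon Y\to\bA^J,\qquad c\mapsto\big(c,(t_a(c))_{a\in A'}\big)\quad(c\in A^I),\qquad b\mapsto\big(w,(a)_{a\in A'}\big).
\]
For $p\in F_J$, the solution $p\circ\iota$ of $Y$ is $\kappa(p)$.

\begin{prop}\label{extend}
There is an $r$ such that the following hold for all sufficiently large $K$.
\begin{enumerate}
\item $\Sol(\bA^J)=F_J$ for every finite nonempty set $J$.
\item The map $\iota\colon Y\to\bA^J$ is cellular for every extension datum.
\end{enumerate}
\end{prop}

Part (a) is the theorem of \cite{AMM14}. We prove the two parts together.

The \emph{type} of an extension datum is the pair $(\Sigma,\theta)$. Give each position in $\Sigma\sqcup A'$ a colour of its own, and colour any other position $i$ by the letter $w(i)$. We also allow \emph{trivial data}, which form one further type: here $J$ is any finite nonempty set, all positions have the same colour, and $Y$ is empty. There are finitely many types. Fix a total order on $A$ and on each $J$, and order words lexicographically.

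For two data of the same type, a \emph{contraction} is a colour-preserving surjection $h\colon J\to J_0$. It induces an injection
\[
h^*\colon A^{J_0}\to A^J,\qquad c\mapsto c\circ h,
\]
which preserves and reflects constraints. Since the $t_a$ involve only positions in $\Sigma$, it also induces a homomorphism $Y_0\to Y$ compatible with $\iota$. We call $h$ \emph{ordered} if $\min h^{-1}(j)$ is increasing in $j$. In that case $h^*$ preserves the lexicographic order: if two words first differ at $j$, their images first differ at $\min h^{-1}(j)$.

For tuples of words of equal length, write $(J_0,\bar c_0)\preceq(J,\bar c)$ if $\bar c=h^*\bar c_0$ for an ordered contraction $h$.

\begin{lem}\label{higman}
Any collection of pairs $(J,\bar c)$, with fixed type and with $\bar c$ of fixed length, has a finite subcollection such that every member lies above a member of the subcollection.
\end{lem}

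\begin{proof}
It suffices to show that in any infinite sequence some term lies below a later one. Label each position by its colour and its column, and flag the first occurrence of each label. Passing to a subsequence, we may assume that the same labels occur in all terms. By Higman's lemma \cite{Hig52}, there are a term $(J_0,\bar c_0)$, a later term $(J,\bar c)$, and an increasing injection $e\colon J_0\to J$ that preserves labels and flags. All flagged positions of $J$ lie in the image of $e$.

Put $h(e(j))=j$, and send any other position of $J$ to the flagged position of $J_0$ with the same label. Then $\min h^{-1}(j)=e(j)$, so $h$ is an ordered contraction, and $\bar c=h^*\bar c_0$.
\end{proof}

For a word $y\in A^J\setminus\iota(Y)$, put
\[
L(y)=\iota(Y)\cup\{c\in A^J:c<y\}.
\]
If $y=h^*y_0$ with $h$ ordered, then $y_0\notin\iota(Y_0)$ and $h^*L(y_0)\subseteq L(y)$.

\begin{lem}\label{forks}
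There is an integer $s$, depending only on $A$, with the following property. For every datum and every $y\notin\iota(Y)$, there is a set $D(y)\subseteq L(y)$ of size at most $s$ such that, whenever $p,q\in F_J$ agree on $D(y)$, some $p'\in F_J$ agrees with $p$ on $L(y)$ and with $q$ at $y$.
\end{lem}

\begin{proof}
Let $\Theta(y)\subseteq A^2$ be the set of pairs $(p(y),q(y))$, where $p,q\in F_J$ agree on $L(y)$. Apply Lemma~\ref{higman} to the pairs $(J,y)$ with a given type and a given value of $\Theta(y)$. We obtain one finite list such that every $y$ has the form $h^*y_0$, with $h$ ordered, $(J_0,y_0)$ on the list, and $\Theta(y_0)=\Theta(y)$. Put $D(y)=h^*L(y_0)$. Its size is bounded.

If $p$ and $q$ agree on $D(y)$, then $p\circ h^*$ and $q\circ h^*$ are elements of $F_{J_0}$ that agree on $L(y_0)$. Hence $(p(y),q(y))\in\Theta(y_0)=\Theta(y)$. Choose $u,u'\in F_J$ that agree on $L(y)$ and satisfy $u(y)=p(y)$ and $u'(y)=q(y)$. Then $p'=m(p,u,u')$ is as required.
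\end{proof}

\begin{proof}[Proof of Proposition~\ref{extend}]
The sets $L(y)$ and $D(y)$ do not depend on $r$, so we may put $r=s+2$. Regard $D(y)$ as a tuple, in lexicographic order, and let $\rho_y$ be the subalgebra generated by the columns of $(D(y),y)$. This is a basic relation.

We give subsets of $A^J$ the constraints induced from $\bA^J$. Call such a subset \emph{tight} if each of its solutions is the restriction of an element of $F_J$. Let $U(y)$ be obtained from $L(y)$ by adding the variable $y$ and the single constraint $\rho_y(D(y),y)$. Lemma~\ref{forks} gives the following.
\begin{equation}\label{tight}
\text{If $L(y)$ is tight, every solution of $U(y)$ is the restriction of an element of $F_J$.}
\end{equation}
In particular, $L(y)\cup\{y\}$ is then tight. For a trivial datum we start from the empty set and obtain (a) by induction on $y$. For an extension datum, (a) gives $\Sol(Y)=T=\kappa(F_J)$. So $\iota(Y)$ is tight, and hence so is every $L(y)$.

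We prove (b) by building $\bA^J$ from $Y$ in three kinds of steps.

\smallskip
\noindent\emph{Completing $\iota(Y)$.} Let $\bar c$ be a tuple in $Y$ such that $\rho(\iota\bar c)$ is a constraint of $\bA^J$. Identify positions that have the same colour and the same column in $\iota\bar c$. This gives a contraction $J\to J_0$ with $|J_0|$ bounded, and $\bar c$ is the image of a tuple $\bar c_0$ in $Y_0$. Since $\rho(\iota\bar c_0)$ holds in $\bA^{J_0}$, it is satisfied by all of $\kappa(F_{J_0})=\Sol(Y_0)$. So $Y_0\to Y_0+\rho(\bar c_0)$ is a rule when $K$ is large, and it adds $\rho(\bar c)$ to $Y$.

We add all such constraints in this way. Identifying two variables joined by an equality constraint is also a move. Hence $Y\to\iota(Y)$ is cellular.

\smallskip
\noindent\emph{Adding a word.} Suppose that $L(y)$ has been built. If $D(y)$ is nonempty, then $L(y)$ contains the constraint $\rho'(D(y))$, where $\rho'$ is the projection of $\rho_y$ that omits the last coordinate. Adding $y$ together with $\rho_y(D(y),y)$ is therefore a move, given by a rule with at most $s+1$ variables. This produces $U(y)$.

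\smallskip
\noindent\emph{Adding its remaining constraints.} Consider all tuples $(y,D(y),\bar c)$, for all extension data, in which $\bar c$ is a tuple of length at most $r$ in $L(y)\cup\{y\}$. By Lemma~\ref{higman}, there is a finite list of them such that any given one has the form
\[
(y,D(y),\bar c)=h^*(y_1,D(y_1),\bar c_1),
\]
with $h\colon J\to J_1$ ordered and $(y_1,D(y_1),\bar c_1)$ on the list. The two tuples have the same set of columns. Hence $\rho_{y_1}=\rho_y$, and $h^*$ is a homomorphism $U(y_1)\to U(y)$.

If $\rho(\bar c)$ holds in $\bA^J$, then $\rho(\bar c_1)$ holds in $\bA^{J_1}$. By \eqref{tight}, it is satisfied by every solution of $U(y_1)$. The list is finite, so for large $K$ the map $U(y_1)\to U(y_1)+\rho(\bar c_1)$ is a rule. It adds $\rho(\bar c)$.

\smallskip
We have now built $L(y)\cup\{y\}$, and we pass to the next word. All the bounds on $K$ depend only on $A$.
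\end{proof}

From now on, $r$ and $K$ are as in Proposition~\ref{extend}, and $K\ge\max\big(2,|A|^{|A|^{2r}}\big)$.

\section{Models}\label{sec:models}

Our next aim is to show that the rules derive every constraint implied by an instance.

\begin{defin}
A \emph{model} is a system $M$ such that
\begin{enumerate}
\item no small instance without a solution maps to $M$, and
\item for each rule $U\to U'$, every homomorphism $U\to M$ extends to $U'$.
\end{enumerate}
\end{defin}

Homomorphisms into a model extend along cellular maps. In a model, the equality constraint holds for $(v,v')$ if and only if $v=v'$. A homomorphism into a model is an \emph{embedding} if it also reflects constraints; it is then injective.

\begin{lem}\label{local}
Let $M$ be a model, let $Q$ be projective, and let $g\colon Q^*\to M$ be a homomorphism. Suppose that $\rho(g\bar c)$ is a constraint of $M$, and put $S=\{q\in Q:\bar c(q)\in\rho\}$. Then $S$ is nonempty. If $\bar d$ is a tuple in $Q^*$ and $\rho'$ is a basic relation containing $\bar d(S)$, then $\rho'(g\bar d)$ is a constraint of $M$.
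\end{lem}

\begin{proof}
Let $B$ be the image of $Q$ under $(\bar c,\bar d)$, so that $|B|\le|A|^{2r}$. Lift $Q\to B$ along the natural surjection $F_B\to B$. Dualizing gives a homomorphism $\bA^B\to Q^*$. It sends the tuple of words $(\bar c_0,\bar d_0)$, whose columns are the elements of $B$, to $(\bar c,\bar d)$. Thus the small instance $U=\bA^B+\rho(\bar c_0)$ maps to $M$.

By Proposition~\ref{extend}(a), the values taken on $(\bar c_0,\bar d_0)$ by the solutions of $U$ form the set $(\bar c,\bar d)(S)$. Hence $S\ne\varnothing$, and $U\to U+\rho'(\bar d_0)$ is a rule.
\end{proof}

\begin{theo}\label{embed}
Every finite subset of a model $M$ lies in the image of an embedding $P^*\to M$ with $P$ projective.
\end{theo}

\begin{proof}
We will use the following fact twice: some power of any endomorphism of a finite algebra is idempotent.

We first construct one embedding. Since $\varnothing\to\bA$ is a rule, there is a homomorphism $\bA\to M$. Let $P$ be a retract, of least possible size, of the free algebra on one generator. We obtain a homomorphism $P^*\to\bA\to M$. If $S\subsetneq P$ were a nonempty subalgebra, projectivity would give a homomorphism $P\to S$, and an idempotent power of it would have a smaller retract as its image. So there is no such $S$, and $P^*\to M$ is an embedding by Lemma~\ref{local}.

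Now let $f\colon P^*\to M$ be an embedding with $P$ projective, and let $b\in M$. It suffices to find an embedding whose image contains $f(P^*)$ and $b$. An \emph{enlargement} is a triple consisting of a projective algebra $Q$, a homomorphism $\pi=(\pi_1,\pi_2)\colon Q\to P\times A$ with $\pi_1$ surjective, and a homomorphism $g\colon Q^*\to M$, such that
\[
g(c\circ\pi_1)=f(c)\quad\text{for all }c\in P^*,\qquad g(\pi_2)=b.
\]

\smallskip
\noindent\emph{Claim.} Suppose that $T\subseteq P\times A$ is described by $w$ and $\theta$ as in Lemma~\ref{detect}(b), and that $\theta(f(w),b)$ is a constraint of $M$. Then there is an enlargement with $\pi(Q)=T$.

\smallskip
To see this, choose $\sigma\colon F_I\to P$ and $\tau\colon P\to F_I$ with $\sigma\tau=\id$. Then $(I,w\circ\sigma,\theta)$ is an extension datum, and $f\circ\tau^*$ together with $b$ defines a homomorphism $Y\to M$. By Proposition~\ref{extend}(b), it extends to $g\colon\bA^J\to M$. Take $Q=F_J$ and $\pi=(\sigma\times\id)\circ\kappa$. This proves the claim.

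The constraint $A^2(v,v')$ holds for all $v,v'\in M$, since adding it is a rule. So the claim applies with $T=P\times A$, and enlargements exist. Choose one for which $T=\pi(Q)$ is as small as possible and, subject to this, $Q$ is as small as possible. We show that $g$ is an embedding.

Otherwise $M$ has a constraint $\rho(g\bar c)$ for which $S=\{q:\bar c(q)\in\rho\}$ is a proper subalgebra of $Q$. It is nonempty by Lemma~\ref{local}. There are three cases.

\smallskip
\noindent\emph{Case 1: $\pi_1(S)\ne P$.} By Lemma~\ref{detect}(a), there are $w,w'\in P^*$ and a binary relation $E$ containing $(w',w)(\pi_1S)$ but not $(w',w)(P)$. By Lemma~\ref{local}, $E(f(w'),f(w))$ is a constraint of $M$. This is impossible, since $f$ is an embedding.

\smallskip
\noindent\emph{Case 2: $\pi_1(S)=P$ and $\pi(S)\ne T$.} Describe $\pi(S)$ by $w$ and $\theta$ as in Lemma~\ref{detect}(b). By Lemma~\ref{local}, $\theta(f(w),b)$ is a constraint of $M$. The claim gives an enlargement with image $\pi(S)$, contrary to the choice of $T$.

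\smallskip
\noindent\emph{Case 3: $\pi(S)=T$.} By projectivity, there is a homomorphism $e\colon Q\to S$ with $\pi e=\pi$. Replacing $e$ by a power, we may assume that it is idempotent. Then the projective algebra $e(Q)$, the restriction of $\pi$, and the map $c\mapsto g(c\circ e)$ form an enlargement with image $T$. Since $e(Q)\subseteq S$, this contradicts the choice of $Q$.
\end{proof}

Recall that a \emph{primitive positive} formula is an existentially quantified conjunction of constraints. Each of the finitely many conditions defining a model is an implication between such formulas, where we allow the conclusion to be ``false''.

\begin{cor}\label{basis}
The finite models are exactly the retracts of the powers $\bA^J$. Every implication between primitive positive formulas that holds in $A$ holds in every model.
\end{cor}

\begin{proof}
Implications of this kind pass to nonempty products and to retracts. So those that hold in $A$ hold in every retract of a power $\bA^J$, and in particular in $P^*$ for every projective $P$. Both statements now follow from Theorem~\ref{embed}. For the second, note that the witnesses for the hypothesis of an implication form a finite set.
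\end{proof}

\begin{cor}\label{derive}
Let $(X,\partial)$ be a diagram.
\begin{enumerate}
\item If $X$ has no solution, then $\Gamma(X,\partial)=0$.
\item If $X$ has a solution and all its solutions satisfy $\rho(\bar v)$, then $\Gamma(X+\rho(\bar v),\partial)\doteq\Gamma(X,\partial)$.
\end{enumerate}
\end{cor}

\begin{proof}
Choose a sequence of moves $X=X_0\to X_1\to\dotsb$ in which every rule is eventually applied along every homomorphism from its source to every $X_i$. Let $M$ be the colimit. It satisfies condition (b) in the definition of a model.

Suppose that a small instance with no solution maps to $M$. Then it maps to some $X_i$. Hence $X$ has no solution, and $\Gamma(X,\partial)=0$ by Lemma~\ref{moves}.

Otherwise $M$ is a model. By Theorem~\ref{embed}, the map $X\to M$ factors as $X\to P^*\to M$. Each element of $P$ then gives a solution of $X$. This proves (a). In the situation of (b), it also shows that the image of $\rho(\bar v)$ is a constraint of $P^*$. It is therefore a constraint of $M$, and so of some $X_i$. The moves that take $X$ to $X_i$ then take $X+\rho(\bar v)$ to $X_i$ as well, and Lemma~\ref{moves} applies.
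\end{proof}

\section{Normal forms}\label{sec:normal}

We now attach a standard diagram to each relation. Let $S\subseteq A^N$ be a nonempty subalgebra, and let $S_j$ be its projection onto the first $j$ coordinates. For $0\le j\le N$ we construct a set $J_j$ and words $y_1,\dotsc,y_j\in A^{J_j}$ whose columns generate $S_j$.

Let $J_0$ be a singleton. Given $J_j$ and its words, the algebra
\[
T_j=\big\{(p,a)\in F_{J_j}\times A:(p(y_1),\dotsc,p(y_j),a)\in S_{j+1}\big\}
\]
projects onto $F_{J_j}$. By Lemma~\ref{detect}(b), it is the algebra $T$ of an extension datum $(J_j,w_j,\theta_j)$. We fix this datum once and for all as a function of $J_j$ and $T_j$. Let
\[
\iota\colon Y_j\to\bA^{J_{j+1}}
\]
be the associated map. Replace $y_1,\dotsc,y_j$ by their images under $\iota$, and put $y_{j+1}=\iota(b)$. The new columns generate $S_{j+1}$, because $\kappa$ is surjective.

The diagram $\big(\bA^{J_j},(y_1,\dotsc,y_j)\big)$ depends only on $S_j$. We denote the corresponding morphism, for any division of its boundary into source and target, by $\Gamma_{S_j}$. By Proposition~\ref{extend}(a) and Lemma~\ref{evaluate},
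\begin{equation}\label{value}
\Phi(\Gamma_R)\in\kk^\times\langle R\rangle
\end{equation}
for every nonempty subalgebra $R$ of a power of $A$.

The letters of $w_j$ lie in the subalgebra on which $\theta_j$ is defined, so the inclusion $\bA^{J_j}\to Y_j$ is a move. Together with Proposition~\ref{extend}(b), this shows that $\bA^{J_j}\to\bA^{J_{j+1}}$ is cellular.

\begin{prop}\label{normal}
If $X$ has a solution and $R=R(X,\partial)$, then $\Gamma(X,\partial)\doteq\Gamma_R$.
\end{prop}

\begin{proof}
Write $\partial=(v_1,\dotsc,v_n)$, and continue this tuple to a tuple $(v_1,\dotsc,v_N)$ that contains every variable of $X$. Apply the construction above to
\[
S=\{(\alpha(v_1),\dotsc,\alpha(v_N)):\alpha\in\Sol(X)\}.
\]
Thus $S_n=R$. Let $X_j$ be obtained from $X\sqcup\bA^{J_j}$ by identifying $v_i$ with $y_i$ for $i\le j$. We keep the boundary $\partial$ throughout. The map $X\to X_0$ is a move.

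By Proposition~\ref{extend}(a), we have
\[
\Sol(X_j)=\Sol(X)\times_{S_j}F_{J_j}.
\]
This is nonempty, and all its elements satisfy $\theta_j(w_j,v_{j+1})$. By Corollary~\ref{derive}(b), adding this constraint changes $\Gamma(X_j,\partial)$ only by a unit. Once it has been added, $Y_j$ maps to the resulting instance, with $b\mapsto v_{j+1}$. The pushout along $\iota$ is $X_{j+1}$. Proposition~\ref{extend}(b) and Lemma~\ref{moves} now give
\[
\Gamma(X_{j+1},\partial)\doteq\Gamma(X_j,\partial).
\]

At the last stage, the columns of $(y_1,\dotsc,y_N)$ lie in $S$. Hence $v_i\mapsto y_i$ is a well-defined homomorphism $X\to\bA^{J_N}$, and so $X_N=\bA^{J_N}$. Since $\bA^{J_n}\to\bA^{J_N}$ is cellular, we conclude that
\[
\Gamma(X,\partial)\doteq\Gamma\big(\bA^{J_N},(y_1,\dotsc,y_n)\big)\doteq\Gamma\big(\bA^{J_n},(y_1,\dotsc,y_n)\big)=\Gamma_R.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
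The integers $r$ and $K$ were chosen in terms of $A$ alone. The functor $\Phi$ is bijective on objects. By Corollary~\ref{derive}(a) and Proposition~\ref{normal}, the morphisms $\go^{\otimes k}\to\go^{\otimes l}$ of $\cP_{r,K}(\delta)$ are spanned by the $\Gamma_R$, where $R$ runs over the nonempty subalgebras of $A^{k+l}$. By \eqref{value}, $\Phi$ takes this spanning family to a basis. Hence $\Phi$ is bijective on morphism spaces.
\end{proof}

\section{Necessity of the hypotheses}\label{sec:sharp}

The proof of Theorem~\ref{main} repeatedly introduces variables that are not determined by the others, and then divides by the resulting degree. We show that this cannot be avoided.

We use two results from the theory of natural dualities. Let $G$ be a finite group, regarded as the algebra $A$. The duality compactness theorem of Willard and Z\'adori \cite[\S2.2]{CD98} implies that $G$ is \emph{dualizable} if the following holds for some $r$: for every subgroup $B$ of a finite power of $G$, every solution of $B^*$ is evaluation at an element of $B$. On the other hand, Quackenbush and Szab\'o \cite{QS02} proved that a finite group with a nonabelian nilpotent subgroup is not dualizable.

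\begin{prop}\label{zero}
Let $\kk\ne0$, let $\cA$ be the category of finite groups, and let $\delta$ be the degree function that vanishes on all surjections other than isomorphisms. If $G$ has a nonabelian Sylow subgroup, then $\cT_G(\delta)$ is not finitely generated as a $\kk$-linear monoidal category.
\end{prop}

\begin{proof}
Suppose that it is finitely generated. Then the functor $\cD\to\cT_G(\delta)$ of Lemma~\ref{evaluate} is full for some $r$. This functor sends a diagram to $\langle R(X,\partial)\rangle$ if $\Sol(X)\to R(X,\partial)$ is bijective, and to zero otherwise. So every subgroup $R\subseteq G^n$ is the boundary image of a diagram for which $\Sol(X)\to R$ is bijective.

Let $B$ be a subgroup of a finite power of $G$, and let $R\cong B$ be its image in $G^{\Hom(B,G)}$. Choose a diagram for $R$ as above, so that $\Sol(X)\cong B$. Each variable of $X$ then defines a homomorphism $B\to G$. This gives a homomorphism of instances $X\to B^*$, which sends the boundary variable indexed by $c\in\Hom(B,G)$ to $c$.

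Any solution $\alpha$ of $B^*$ therefore pulls back to a solution of $X$ whose boundary value is $\alpha$. Hence $\alpha\in R$, that is, $\alpha$ is evaluation at an element of $B$. So $G$ is dualizable, which is a contradiction.
\end{proof}

\begin{rem}\label{post}
The Malcev condition cannot be omitted either. Let $\cA$ be the category of finite nonempty algebras in the variety generated by $x=(\{0,1\},\to)$, where $\to$ is Boolean implication, and take $\delta=1$. This category satisfies conditions (a) and (c) of Section~\ref{sec:Knop}. By Post's classification \cite{Pos41}, the clone generated by implication is not determined by finitely many relations. So no finite set of relations gives all subalgebras of powers of $x$ by primitive positive formulas, and $\cT_x(\delta)$ is not finitely generated when $\kk\ne0$.
\end{rem}

\end{document}
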